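\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}
\title{\bf Nonlinear instability of embedded solitons in the third-order nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Solitary waves of the cubic Schr\"odinger equation with third-order dispersion are studied for all parameter values. They are shown to form at most countably many one-parameter families. It is then proved that every linearly stable solitary wave is nonlinearly (orbitally) unstable. The instability is carried by an exact radiating solution, which converges to the solitary wave at an explicit algebraic rate as $t\to-\infty$. No closeness to the integrable limit is required, and nothing is assumed about internal modes or resonances.
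\end{abstract}

\section{Introduction}

The third-order nonlinear Schr\"odinger (TNLS) equation
\begin{equation}\label{tnls}
i\phi_t+\phi_{xx}+|\phi|^2\phi=i\phi_{xxx}
\end{equation}
describes optical pulses near the zero-dispersion wavelength \cite{WCL} and water waves near a caustic \cite{AK}. The substitution $\phi=e^{-ix/3-2it/27}u(x+t/3,t)$ turns it into
\begin{equation}\label{u}
u_t=u_{xxx}+i|u|^2u ,
\end{equation}
which is invariant under the scaling $u\mapsto a^{3/2}u(ax,a^3t)$. The mass $M=\int|u|^2$ and the momentum $P=\im\int\bar uu_x$ are conserved.

Every solitary wave of this equation resonates with a linear wave, and is therefore an embedded soliton \cite{YMK}. The ordinary NLS soliton radiates (see \cite{WCL}, and \cite{Og} for recent computations). Localized waves with several humps have nevertheless been found, numerically and by formal asymptotics \cite{AK,KLST,CA}. Yang and Akylas \cite{YA} showed that each of them generates a continuous family. In their simulations of double-hump waves, linearized disturbances grew only linearly in time, which they took as linear stability. Small nonlinear perturbations of one sign still destroyed the wave. This behavior is called semi-stability.

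These findings raise three questions. Can the nonlinear instability be proved? Is it special to the families that were simulated, or could some other solitary wave be stable? In particular, could there be a two-parameter family, within which a perturbed wave might settle?

Work on related models does not decide the matter. For isolated embedded solitons, semi-stability was explained by an energy argument in \cite{YMK}, and its amplitude equation was derived by asymptotic expansions in \cite{Y01,PY02,TYP}. On the other hand, when self-steepening is added to \eqref{tnls}, perturbation theory and spectral analysis yield a one-parameter family that is stable \cite{Y03,PY05}. Proofs of instability without unstable eigenvalues exist for other Schr\"odinger equations \cite{CP,CM}. They require detailed information on the linearized spectrum, which is not available here.

In this article we first show that the TNLS equation has no two-parameter family of solitary waves. We then prove that none of its solitary waves is both linearly and orbitally stable. The balance of mass and momentum behind the instability is the one used formally in \cite{Y01,Y03}. Deducing instability from a solution that tends algebraically to the equilibrium is an idea from mechanics \cite{KP}. We construct such a solution by a Laplace transform in time, as in Borel summation \cite{Co}. This uses the resolvent only at small positive real values of the spectral parameter, so the rest of the spectrum on the imaginary axis never enters.

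\section{Countably many families of embedded solitons}

A solitary wave is a solution $u=e^{i\omega t}U(x-ct)$ with $0\ne U\in H^1(\R)$. Its frequency $\lambda$ and velocity $v$ in \eqref{tnls} are given by $c=v+\frac13$ and $\omega=\lambda+\frac v3+\frac2{27}$. The profile solves
\begin{equation}\label{ode}
U'''+cU'-i\omega U+i|U|^2U=0,
\end{equation}
so all its derivatives belong to $L^2$. When $c>0$, the scaling of \cite{YA} replaces $(\omega,c)$ by $(\Lambda,1)$, where $\Lambda=\omega c^{-3/2}$. Put $\Lambda_\infty=2\sqrt3/9$.

\begin{theorem}\label{t1}
There is a set $\mathcal A\subset(\Lambda_\infty,\infty)$ with the following properties.

(i) A solitary wave exists if and only if $c>0$ and $\Lambda\in\mathcal A$. It decays exponentially and is unique up to phase and translation. For a suitable phase and translation, $U(-x)=\bar U(x)$.

(ii) At each point of $\mathcal A$, the shooting mismatch \eqref{Z} vanishes to a finite order $n\ge1$.

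(iii) The set $\mathcal A$ is at most countable and has no isolated points.
\end{theorem}

The rest of this section proves the theorem.

\paragraph{The range of parameters.}
Equation \eqref{ode} has the first integrals
\[
I_1=2\re(\bar UU'')-|U'|^2+c|U|^2,\qquad
I_2=2\im(\bar U'U'')-\omega|U|^2+\tfrac12|U|^4 .
\]
Both vanish on a solution that decays at either end. Let $Q=\int|U|^4$. Integrating $I_1$, $I_2$, and the imaginary part of $\bar U$ times \eqref{ode}, we obtain
\begin{equation}\label{poh}
3\|U'\|_{L^2}^2=cM,\qquad 5Q=6\omega M-4cP .
\end{equation}
Hence $c>0$, and we take $c=1$. Since $|P|\le M/\sqrt3$, it follows that $\Lambda>-\Lambda_\infty$. Using also $\|U\|_\infty^2\le\|U\|_{L^2}\|U'\|_{L^2}$, we get
\begin{equation}\label{QM}
\tfrac65(\Lambda-\Lambda_\infty)M\le Q\le M^2/\sqrt3 .
\end{equation}
For any real root $k$ of $k^3-k+\Lambda=0$, the function $W=U'-ikU$ satisfies
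\begin{equation}\label{Wid}
2\im(\bar WW')+k|W|^2+\tfrac12|U|^4=I_2+kI_1=0 .
\end{equation}

If $|\Lambda|<\Lambda_\infty$, the cubic has three simple real roots. Regard \eqref{ode} as a linear equation with the integrable potential $|U|^2$. Gronwall's inequality then shows that no nonzero solution tends to zero.

If $\Lambda=\Lambda_\infty$, take the double root $k=1/\sqrt3$ and put $f=e^{-ikx}U$. Then $f'''+i\sqrt3f''+i|f|^2f=0$, and \eqref{Wid} reads
\[
2\im(\bar f'f'')+\sqrt3|f'|^2+\tfrac12|f|^4=0 .
\]
Thus $|f'|+|f|^2\le C|f''|$, and $\mathcal E=|f''|^2+2|f|^2\im(\bar ff')$ is comparable to $|f''|^2$ for large $x$. Moreover $\mathcal E'=2(|f|^2)'\im(\bar ff')$, so that $|\mathcal E'|\le C|f|^2\mathcal E$ there. Since $\mathcal E\to0$, Gronwall's inequality gives $f=0$.

Therefore $\Lambda>\Lambda_\infty$. The cubic now has a single real root $k<-2/\sqrt3$. The zeros of $\pi(\nu)=\nu^3+\nu-i\Lambda$ are
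\[
\nu_s=i\kappa-b,\quad \nu_r=ik,\quad \nu_u=i\kappa+b,\qquad
\kappa=-k/2,\quad b=(3k^2/4-1)^{1/2}.
\]
The resonant wave $e^{ikx}$ moves ahead of the soliton with relative group velocity
\[
g=3k^2-1=b^2+9\kappa^2 .
\]

By Levinson's theorem \cite[Ch.~3]{CL}, a solitary wave is asymptotic to a nonzero multiple of $e^{\nu_ux}$ at $-\infty$, and of $e^{\nu_sx}$ at $+\infty$. The strong unstable manifold contains exactly one solution $\Psi^-(x;\Lambda)$ asymptotic to $e^{\nu_ux}$, and it is analytic in $\Lambda$. Every solitary wave equals $\Psi^-$ up to phase and translation. Applying this to $\bar U(-x)$ gives the symmetry. This proves (i).

\paragraph{Passage near the origin.}
Introduce $Y=(y_s,y_r,y_u)$ by $U^{(l)}=\sum_j\nu_j^ly_j$ for $l=0,1,2$. Then $y_j'=\nu_jy_j+O(|Y|^3)$. With $z=(b+3i\kappa)^2y_u\bar y_s$, the relations $I_1=0$ and \eqref{Wid} become
\begin{equation}\label{flux}
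g|y_r|^2=4b\re\frac{z}{b+3i\kappa},\qquad 8b\im z=|U|^4 .
\end{equation}
In particular $|y_r|^2\le C|y_s||y_u|$. Where $|y_s|=|y_u|=r$ is small, \eqref{flux} gives
\begin{equation}\label{mid}
z=gr^2+O(r^4),\qquad |y_r|\asymp r .
\end{equation}
The reflection $U(x)\mapsto\bar U(-x)$ acts by $(y_s,y_r,y_u)\mapsto(\bar y_u,\bar y_r,\bar y_s)$. The solution is therefore symmetric about such a point, up to a phase, exactly when $y_r^2/(y_sy_u)>0$ there.

Restrict $\Lambda$ to a compact interval, fix a small $\varepsilon$, and let $\mathcal K=\{|y_u|<|y_s|<\varepsilon\}$. In $\mathcal K$, a solution satisfying \eqref{flux} has
\begin{equation}\label{cone}
|Y|\le C|y_s|,\qquad y_s'/y_s=\nu_s+O(|y_s|^2).
\end{equation}
If it stays in $\mathcal K$, it decays exponentially and lies on the local strong stable manifold. Otherwise it leaves through $|y_u|=|y_s|$. It does so transversally, because there $(\log|y_u/y_s|)'=2b+O(\varepsilon^2)$.

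Let $\Lambda_*\in\mathcal A$, and shift the origin so that $\Psi^-(x;\Lambda_*)$ lies in $\mathcal K$ for $x\ge0$. For nearby $\Lambda$, let $\Psi^+(x;\Lambda)$, $x\ge0$, be the solution on the local strong stable manifold that has the same $y_s(0)$ as $\Psi^-$. The shooting mismatch is
\begin{equation}\label{Z}
Z(x;\Lambda)=\Psi^-(x;\Lambda)-\Psi^+(x;\Lambda).
\end{equation}
Its Cauchy data at $x=0$ are analytic in $\Lambda$ and vanish at $\Lambda_*$. We denote their order of vanishing by $n$.

\begin{lemma}\label{gap}
Suppose $n<\infty$. For $\Lambda\ne\Lambda_*$ near $\Lambda_*$, the solution $\Psi^-$ first leaves $\mathcal K$ at a finite point $\ell(\Lambda)>0$, which is continuous in $\Lambda$. The continuous argument $\vartheta(\Lambda)$ of $y_r^2/(y_sy_u)$ at $x=\ell$ tends to $-\infty$ as $\Lambda\to\Lambda_*$ from either side.
\end{lemma}

\begin{proof}
The first assertion follows from $Z\ne0$ and transversality. Continuous dependence gives $\ell\to\infty$ as $\Lambda\to\Lambda_*$.

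Let $\delta=Y^--Y^+$, $N=\max_{[0,\ell]}|\delta|$ and $r=|y^-_s(\ell)|$. Then $\delta_j'=\nu_j\delta_j+O((|Y^-|^2+|Y^+|^2)N)$, and the error term has integral $O(\varepsilon^2N)$ over $[0,\ell]$. Integrate $\delta_s$ forward from $\delta_s(0)=0$, and the other components backward from $\ell$. This gives
\[
N\le C(|\delta_r(\ell)|+|\delta_u(\ell)|),\qquad
\delta_r(\ell)=e^{ik\ell}\delta_r(0)+O(\varepsilon^2N).
\]
At $x=\ell$ we have $|y_r^+|+|y_u^+|\le C|y_s^+|^3=o(r+N)$. Hence $N\le Cr$, and
\[
y_r^-(\ell)=e^{ik\ell}\delta_r(0)+O(\varepsilon^2r).
\]
By \eqref{mid}, $\delta_r(0)\neq0$ and $\arg y_r^-(\ell)=k\ell+\arg\delta_r(0)+O(1)$. Since $\delta_r(0)$ is analytic in $\Lambda$, its argument is bounded on each side of $\Lambda_*$. By \eqref{cone} and \eqref{mid}, both $\arg y^-_s(\ell)$ and $\arg y^-_u(\ell)$ equal $\kappa\ell+O(1)$. Thus $\vartheta=3k\ell+O(1)$.
\end{proof}

This rotation is the mechanism of the homoclinic cascades in \cite{MHO,CH}. We use it to exclude a branch of solitary waves parameterized by $\Lambda$.

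\paragraph{Absence of two-parameter families.}
Call $\Lambda$ regular if $\Lambda'\mapsto\Psi^-(\cdot;\Lambda')$ is a $C^1$ map into $H^3$ near $\Lambda$. A point with $n=\infty$ is regular. So (ii) follows if there are no regular points. Suppose there are some, and let $\Lambda_*\le\infty$ be the right end of a maximal interval of them.

A solitary wave is a critical point of $\im\int\bar U'U''-P+\Lambda M-Q/2$, with critical value $Q/2$. On the interval we therefore have, by \eqref{QM},
\[
\frac{dQ}{d\Lambda}=2M\le\frac{5Q}{3(\Lambda-\Lambda_\infty)} .
\]
Hence $Q\le C(\Lambda-\Lambda_\infty)^{5/3}$ as $\Lambda$ increases. But \eqref{QM} also gives $Q\ge\frac{36\sqrt3}{25}(\Lambda-\Lambda_\infty)^2$. Thus $\Lambda_*<\infty$, and $M$ stays bounded as $\Lambda\uparrow\Lambda_*$. By \eqref{poh} and \eqref{ode}, the $H^3$ norm stays bounded too. Consequently $\Psi^-(\cdot;\Lambda_*)$ exists on all of $\R$, and Fatou's lemma shows that $\Lambda_*\in\mathcal A$. This point is not regular, so Lemma \ref{gap} applies to it.

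On a short interval to the left of $\Lambda_*$, let $x_c(\Lambda)$ be the center of symmetry of the solitary wave. It is the median of $|\Psi^-|^2$, and so it is continuous. The set where $x_c=\ell$ is closed in this interval. It is open, because $x_c$ is a zero of $|y_u|-|y_s|$ and $\ell$ is a simple zero. It is nonempty, because it contains the points where $\vartheta\in2\pi\mathbb Z$. Hence $x_c=\ell$ throughout. Then $\vartheta\in2\pi\mathbb Z$ throughout, which contradicts Lemma \ref{gap}. This proves (ii).

Lemma \ref{gap} now applies at every point of $\mathcal A$. For each compact parameter interval and each integer $j$, the values of $\Lambda$ for which $\Psi^-$ stays in $\mathcal K$ on $[j,\infty)$ thus form a discrete set. Countably many such sets cover $\mathcal A$. Finally, whenever $\vartheta\in2\pi\mathbb Z$, the solution $\Psi^-$ is symmetric about $\ell$ and hence is a solitary wave. Such values accumulate at every point of $\mathcal A$. This proves (iii). \qed

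\section{Linear and nonlinear instability of embedded solitons}

By scaling, all members of a family have the same stability properties. Fix a solitary wave $\Psi$ with parameters $(\Lambda,1)$, positioned as in \eqref{Z}, and fix an integer $m\ge1$. Let $\mathcal O$ be the orbit of $\Psi$ under phase rotations and translations. Let $\mathcal F$ be the whole family, obtained by including scalings. The linearized equation is $w_t=Lw$, where
\[
L=L_0+V,\qquad L_0=\partial_x^3+\partial_x-i\Lambda,\qquad Vw=i(2|\Psi|^2w+\Psi^2\bar w).
\]
Operators are linear over $\R$. Let $\sigma_0\ge0$ be the exponential growth rate of $\|e^{tL}\|$ on $H^m$ as $t\to+\infty$. Linear growth always occurs because of the scaling symmetry. As in \cite{YA}, we call $\Psi$ \emph{linearly stable} if $\|e^{tL}\|=O(t)$.

Write $\cC=(M,P)$. We shall see that $LW_1=i\Psi$ and $LW_2=-\Psi'$ have bounded solutions that vanish at $-\infty$. The determinant
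\[
\Delta=\det\big[\cC'(\Psi)W_1,\ \cC'(\Psi)W_2\big]
\]
does not depend on their choice. It plays the role of the Vakhitov--Kolokolov Jacobian $\partial(M,P)/\partial(\omega,c)$.

\begin{theorem}\label{t2}
(i) If $\Delta=0$, then $\limsup_{t\to\infty}t^{-2}\|e^{tL}\|>0$.

(ii) Suppose that $\Delta\ne0$, or $n=1$, or $\sigma_0>0$. Then \eqref{u} has a solution $u\in C((-\infty,-T];H^m)$ such that
\[
\lim_{t\to-\infty}\dist_{H^m}(u(t),\mathcal O)=0,\qquad \dist_{L^2}(u(-T),\mathcal F)>0 .
\]
If $\Delta\ne0$ and $\sigma_0=0$, then $\dist_{H^m}(u(t),\mathcal O)\asymp|t|^{-1/(4n-2)}$.

(iii) Every linearly stable solitary wave of the TNLS equation is orbitally unstable in $H^m$.
\end{theorem}

Part (iii) follows from the other two. Linear stability gives $\Delta\ne0$ by (i). The data $u(t_0)$, with $t_0\to-\infty$, are then arbitrarily close to $\mathcal O$, and they evolve to a fixed distance from the whole family. Parts (i) and (ii) are proved in the next two subsections.

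\subsection{Linear response of embedded solitons}

For $\xi\in\R^2$, let $F(U;\xi)$ be the left side of \eqref{ode} with $(\omega,c)=(\Lambda+\xi_1,1+\xi_2)$. Conservation of $\cC$ means that $\cC'(U)F(U;\xi)=0$. Hence $\cC'(\Psi)LW=0$ whenever $W$ and its first three derivatives are bounded. By Levinson's theorem, the solutions of $LW=0$ that decay at a given end form a two-dimensional real space. This space is spanned by $i\Psi$ and $\Psi'$.

Fix $0<\gamma<b/4$ and a smooth function $\chi$, equal to $0$ for $x\le0$ and to $1$ for $x\ge1$. For small $\xi$ put
\[
\Psi_\xi^\pm(x)=c^{3/4}\Psi^\pm(c^{1/2}x;\omega c^{-3/2}),\qquad
\Psi_\xi=(1-\chi)\Psi^-_\xi+\chi\Psi_\xi^+,\qquad G(\xi)=F(\Psi_\xi;\xi).
\]
The functions $\Psi_\xi^\pm$ lie on the strong invariant manifolds of \eqref{ode}, and their data at $0$ are analytic in $\xi$. So $\Psi_\xi$ and each of its $x$-derivatives are analytic in $\xi$ in the norm $\sup e^{3\gamma|x|}|\cdot|$. The error $G$ is supported in $[0,1]$.

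Let $Z_0$ be the leading Taylor coefficient of $Z$ with respect to $\Lambda$. It is a nonzero solution of $LZ_0=0$. The linear part of $\omega c^{-3/2}-\Lambda$ is
\[
\mu=\mu(\xi)=\xi_1-\tfrac32\Lambda\xi_2 .
\]
It follows that
\begin{equation}\label{G}
G(\xi)=\mu^nG_0+O(|\xi|^{n+1}),\qquad G_0=-L(\chi Z_0).
\end{equation}
From $\cC'(\Psi_\xi)G(\xi)=0$ we get $\cC'(\Psi)G_0=0$.

Put $D=\partial_x-ik$ and $|f|_j=\sum_{l\le j}\int(1+e^{-\gamma x})|\partial_x^lf|\,dx$. We use the Banach spaces
\[
X=\{f:|f|_{m+1}<\infty\}\subset H^m,\qquad E=\{W:W(-\infty)=0,\ |DW|_{m+3}<\infty\}.
\]
For $W\in E$ we have $W(x)=\int_{-\infty}^xe^{ik(x-y)}DW(y)\,dy$. Therefore
\begin{equation}\label{E}
\sup_x\,(1+e^{-\gamma x})|\partial_x^lW|+\int_{-\infty}^1(1+e^{-\gamma x})|\partial_x^lW|\,dx\le C\|W\|_E,\qquad l\le m+3 .
\end{equation}
The functions $\Psi$ and $i\Psi'$ are independent over $\R$ on $x<0$. We can thus choose $h=(h_1,h_2)$ in $C_c^\infty(-\infty,0)$ with $\cC'(\Psi)(a\cdot h)=a$ for all $a\in\R^2$.

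\begin{lemma}\label{res}
For small $p\ge0$ there are linear maps $S(p):X\to E$ and $a(p):X\to\R^2$ such that
\[
(p-L)S(p)f=f+(a(p)f)\cdot h,\qquad \|S(p)f\|_E+|a(p)f|\le C\|f\|_X .
\]
The map $\cC'(\Psi)S(p)$ is analytic at $p=0$. For $p>0$ we have $\|S(p)f\|_{H^{m+3}}\le Cp^{-1/2}\|f\|_X$, and there is a constant $R\neq0$ such that
\begin{equation}\label{tail}
S(p)G_0=R\,\mathbf 1_{x>0}\,e^{(ik-p/g)x}+O(1)\quad\text{in }L^2 .
\end{equation}
\end{lemma}

\begin{proof}
Continue the $\nu_j$ as roots of $\pi(\nu)=p$. Then $\nu_r=ik-p/g+O(p^2)$. A Green function for $p-L_0$ is
\[
K_p(x)=\frac{e^{\nu_ux}}{\pi'(\nu_u)}\quad(x<0),\qquad
K_p(x)=-\frac{e^{\nu_sx}}{\pi'(\nu_s)}-\frac{e^{\nu_rx}}{\pi'(\nu_r)}\quad(x>0).
\]
It is $C^1$, and its second derivative has a jump at $0$. The operator $D$ multiplies the slowly decaying term by $O(p)$. Hence $DK_p$ and its first two derivatives are measures whose weighted mass is bounded uniformly in $p$. Also $\|K_p\|_{H^2}\le Cp^{-1/2}$. So convolution with $K_p$ satisfies both bounds claimed for $S(p)$.

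With $W=K_p*q$ we have $(p-L)W=q-V(K_p*q)$. Since $V$ decays exponentially, the last term defines a compact operator on $X$, analytic at $p=0$. The functional $\cC'(\Psi)(K_p*q)$ is analytic for the same reason.

At $p=0$, the operator $q\mapsto q-V(K_0*q)$ has index zero. Its kernel has dimension at most two, since a kernel element gives a solution of $LW=0$ that decays at $-\infty$. Its range lies in $\ker\cC'(\Psi)$, which has codimension two. The range therefore equals $\ker\cC'(\Psi)$, and
\[
(q,a)\longmapsto q-V(K_p*q)-a\cdot h
\]
is onto at $p=0$. A Neumann series gives a right inverse $(q(p),a(p))$ that is analytic in $p$. We set $S(p)f=K_p*(q(p)f)$.

Applying $\cC'(\Psi)$ shows that $a(0)G_0=0$. Thus $W_0=S(0)G_0$ solves $-LW_0=G_0$, and $q_0=q(0)G_0=G_0+VW_0$ decays exponentially. Since $q(p)G_0=q_0+O(p)$ in $X$, the formula for $K_p$ gives \eqref{tail} with $R=g^{-1}\int e^{-iky}q_0\,dy$. It also gives $W_0-Re^{ikx}\to0$ at $+\infty$.

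By \eqref{G}, $W_0-\chi Z_0$ is a real combination of $i\Psi$ and $\Psi'$. If $R$ were zero, $Z_0$ would decay at $+\infty$ and would itself be such a combination. But the $y_s$-component of $Z_0$ at $x=0$ vanishes. Those of $i\Psi$ and $\Psi'$ are $iy_s$ and $(\nu_s+O(\varepsilon^2))y_s$, which are independent over $\R$. This would force $Z_0=0$, a contradiction.
\end{proof}

Let $\Phi\xi$ and $G_1\xi$ be the linear parts of $\Psi_\xi-\Psi$ and $G(\xi)$. Define
\begin{equation}\label{J}
\Xi(p)=\Phi+S(p)(G_1-p\Phi),\qquad J(p)=\cC'(\Psi)\Xi(p).
\end{equation}
The real $2\times2$ matrix $J(p)$ is analytic at $0$. Put $f_\xi=i\xi_1\Psi-\xi_2\Psi'$. Differentiating the definition of $G$ gives $L\Phi\xi=f_\xi+G_1\xi$. Hence
\[
(p-L)\Xi(p)\xi=-f_\xi+a\cdot h
\]
for some $a\in\R^2$. Applying $\cC'(\Psi)$, which annihilates $f_\xi$, we find $a=pJ(p)\xi$.

At $p=0$ this produces the solutions $W_1,W_2$. They are unique modulo $i\Psi$ and $\Psi'$, and $\Delta=\det J(0)$. For $\xi=(3\Lambda,2)$, the scaling symmetry gives $L(\frac32\Psi+x\Psi')=f_\xi$. Consequently
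\begin{equation}\label{scal}
J(0)(3\Lambda,2)=(2M,3P).
\end{equation}
For $p>0$, since $Lf_\xi=0$,
\begin{equation}\label{quasi}
(p-L)\big(f_\xi+p\,\Xi(p)\xi\big)=p^2(J(p)\xi)\cdot h,\qquad \|p\,\Xi(p)\xi\|_{H^m}\le Cp^{1/2}|\xi| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t2}(i)]
If $\|e^{tL}\|=o(t^2)$, then $\|(p-L)^{-1}\|=o(p^{-3})$ as $p\downarrow0$. Take $0\ne\xi\in\ker J(0)$. The right side of the equation in \eqref{quasi} is then $O(p^3)$. Letting $p\downarrow0$ gives $f_\xi=0$, which is false.
\end{proof}

Identity \eqref{quasi} also shows that a small positive zero of $\det J$ is an eigenvalue of $L$. So if $\sigma_0=0$, then $\det J$ vanishes at $0$ to a finite order $d\ge0$, and $d=0$ exactly when $\Delta\ne0$.

\subsection{Nonlinear instability of embedded solitons}

We first show that an exponentially accurate solution can be corrected to an exact one.

\begin{lemma}\label{corr}
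Let $\rho>\sigma_0$. Suppose that $\xi(t)\to0$ and $U(t)\to\Psi$ in $H^m$ as $t\to-\infty$, and that $\|U_t-F(U;\xi)\|_{H^m}=O(e^{\rho t})$. Put $u_0=e^{i\theta(t)}U(x-x_0(t),t)$, where $\theta'=\Lambda+\xi_1$ and $x_0'=1+\xi_2$. Then \eqref{u} has a solution $u=u_0+O(e^{\rho t})$ in $H^m$ on some interval $(-\infty,-T]$.
\end{lemma}

\begin{proof}
Choose $\sigma\in(\sigma_0,\rho)$ and $\tau>0$ with $\|e^{\tau L}\|<e^{\sigma\tau}$. On $[t,t+\tau]$, the function $u_0$ differs from an exact solitary wave by $o(1)$ in $H^m$ as $t\to-\infty$. Since $H^m$ is an algebra, the two linearizations of \eqref{u} differ by a bounded operator of norm $o(1)$. The propagator of the linearization at $u_0$ therefore has norm at most $e^{\sigma\tau}$ over each such interval. Its norm from time $s$ to time $t$ is thus at most $Ce^{\sigma(t-s)}$ for $s\le t\le-T$. For large $T$, Duhamel's formula from $-\infty$ for $u-u_0$ defines a contraction on a ball in the norm $\sup e^{-\rho t}\|\cdot\|_{H^m}$.
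\end{proof}

Such a solution has the mass of $\Psi$, and the mass determines the scale within $\mathcal F$. Since $\mathcal O$ is closed in $L^2$, the inequality $\dist_{L^2}(u(-T),\mathcal F)>0$ will follow once we know that $u$ is not a solitary wave in $\mathcal O$.

\paragraph{The case $\sigma_0>0$.}
This case is standard (compare \cite{SS}). The Airy group gains one derivative locally in $L^2_{t,x}$ \cite{KPV}. By the Aubin--Lions lemma and the decay of $V$, the map $f\mapsto Ve^{sL_0}f$ is compact from $H^m$ to $L^2(0,t;H^m)$. Duhamel's formula shows that $e^{tL}-e^{tL_0}$ is compact. As $e^{tL_0}$ is unitary, the essential growth bound is zero. The complexification of $L$ thus has an eigenvalue $z$ with $\re z=\sigma_0$ \cite[Cor.~IV.2.11]{EN}. Let $f$ be an eigenfunction, and apply Lemma \ref{corr} with $\xi=0$, $U=\Psi+\re(e^{zt}f)$ and $\rho=2\sigma_0$. The resulting solution is not stationary in the frame of $\Psi$, so it is not a solitary wave in $\mathcal O$.

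\medskip
From now on $\sigma_0=0$, and either $d=0$ or $n=1$. Put
\[
\alpha=\frac{d+1}{2n-1},\qquad \beta=n\alpha,\qquad \eta=\min(\alpha,1).
\]
The modulation $\xi$ will have size $|t|^{-\alpha}$, and the radiation will have amplitude $|t|^{-\beta}$. In both cases
\begin{equation}\label{exps}
2\beta-1=\alpha+d>0,\qquad \alpha+1\ge\beta+\eta,\qquad 2\alpha\ge\alpha+d+\eta/2 .
\end{equation}

\paragraph{Slowly varying functions.}
Let $\rho\le1$ be small and let $\sigma>0$. For a Banach space $\mathcal V$, the space $B_\sigma(\mathcal V)$ consists of the continuous functions $\hat f:(0,\rho]\to\mathcal V$ with
\[
\|f\|_\sigma=\sup_p p^{1-\sigma}\|\hat f(p)\|_{\mathcal V}<\infty .
\]
Each represents a function of time,
\begin{equation}\label{lap}
f(t)=\int_0^\rho e^{pt}\hat f(p)\,dp=O(|t|^{-\sigma}),\qquad t<0 .
\end{equation}
Until the last step of the proof, all operations are performed on $\hat f$. A product means convolution restricted to $(0,\rho]$. The operators $\partial_t$, $S(\partial_t)$ and $J(\partial_t)$ mean multiplication by $p$, $S(p)$ and $J(p)$. The symbol $|t|^{-\sigma}$ means $p^{\sigma-1}/\Gamma(\sigma)$. The following rules hold with constants independent of $\rho$.
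\begin{itemize}
\item[(a)] A bounded bilinear product maps $B_\sigma\times B_\tau$ to $B_{\sigma+\tau}$.
\item[(b)] The operator $\partial_t$ is an isometry of $B_\sigma$ onto $B_{\sigma+1}$.
\item[(c)] $\|f\|_\sigma\le\rho^{\tau-\sigma}\|f\|_\tau$ for $\tau\ge\sigma$.
\item[(d)] An analytic map that vanishes to order $j\ge1$ at the origin is bounded and Lipschitz from bounded sets of $B_\sigma$ to $B_{j\sigma}$.
\end{itemize}
Rule (d) follows by summing the power series, since the $l$-fold convolution of $p^{\sigma-1}$ is $\Gamma(\sigma)^lp^{l\sigma-1}/\Gamma(l\sigma)$. We write $O(B_\sigma)$ for a term that is bounded and Lipschitz in $B_\sigma$ as a function of $\xi$ in a fixed ball of $B_\alpha(\R^2)$, uniformly for small $\rho$.

Given $\xi$ in this ball, we shall solve
\begin{equation}\label{forced}
U_t=F(U;\xi)+a\cdot h,\qquad U=\Psi_\xi+e^{i\Theta}w .
\end{equation}
We then choose $\xi$ so that mass and momentum are conserved, which removes the forcing $a\cdot h$.

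\paragraph{The phase of the radiation.}
The real phase $\Theta$ accounts for the slow change of the resonant wavenumber. Let $\Omega(q;\xi)=q^3-(1+\xi_2)q+\Lambda+\xi_1$. On $x\ge0$ we solve the eikonal equation
\begin{equation}\label{eik}
\partial_t\int_0^x\zeta\,dy+\Omega(k+\zeta;\xi)=0 .
\end{equation}
We work in the algebra $\mathcal Y$ with norm $|\zeta(0)|+\|\zeta_x\|_{W^{m+2,1}(0,\infty)}$. We have $\Omega(k+\zeta;\xi)=g\zeta+f$, where $f=\xi_1-k\xi_2-\xi_2\zeta+3k\zeta^2+\zeta^3$. So \eqref{eik} is equivalent to
\[
\hat\zeta(p,x)=-\frac1g\Big(e^{-px/g}\hat f(p,0)+\int_0^xe^{-p(x-y)/g}\hat f_y(p,y)\,dy\Big).
\]
This formula gives $p\|\hat\zeta\|_{L^1}\le C\|\hat f\|_{\mathcal Y}$. Together with $g\hat\zeta_x=-p\hat\zeta-\hat f_x$, it gives $\|\hat\zeta\|_{\mathcal Y}\le C\|\hat f\|_{\mathcal Y}$. By (a) and (c), the contraction principle yields a real solution $\zeta=O(B_\alpha(\mathcal Y))$. Set
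\[
\Theta=\chi\int_0^x\zeta\,dy,\qquad e=\Theta_t+\Omega(k+\Theta_x;\xi).
\]
Then $e=0$ for $x\ge1$, and $e=O(B_\alpha(C_b^{m+1}))$.

\paragraph{The amplitude of the radiation.}
Since $\Theta=0$ on the support of $h$, equation \eqref{forced} reads
\begin{equation}\label{w}
(\partial_t-L)w=e^{-i\Theta}\big(G(\xi)-\partial_t\Psi_\xi\big)+\mathcal N+a\cdot h,
\end{equation}
where
\begin{align*}
\mathcal N={}&-iew+3i\Theta_xD^2w+(\xi_2-6k\Theta_x-3\Theta_x^2+3i\Theta_{xx})Dw
+\big(i\Theta_{xxx}-3(k+\Theta_x)\Theta_{xx}\big)w\\
&+i\big[2(|\Psi_\xi|^2-|\Psi|^2)w+(e^{-2i\Theta}\Psi_\xi^2-\Psi^2)\bar w
+2e^{-i\Theta}\Psi_\xi|w|^2+e^{i\Theta}\bar\Psi_\xi w^2\big]+i|w|^2w .
\end{align*}
For $\sigma>1/2$ let $\mathcal X_\sigma=B_\sigma(E)\cap B_{\sigma-1/2}(H^{m+3})$. By Lemma \ref{res}, $S(\partial_t)$ maps $B_\sigma(X)$ boundedly into $\mathcal X_\sigma$.

For $w$ in a ball of $\mathcal X_\beta$, the term $\mathcal N$ is bounded in $B_{\beta+\alpha}(X)$ and Lipschitz in $(\xi,w)$. We check this term by term.
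\begin{itemize}
\item The term $ew$ is controlled by the integral in \eqref{E}.
\item The functions $Dw$ and $D^2w$ lie in $B_\beta(X)$, and their coefficients lie in $B_\alpha(C_b^{m+1})$.
\item The last coefficient on the first line is supported in $x\ge0$ and lies in $B_\alpha(W^{m+1,1})$. Here the supremum in \eqref{E} is used.
\item Since $|\Theta|\le C|x|\|\zeta\|_{\mathcal Y}$, the coefficients in the square bracket are analytic in $(\xi,\zeta)$ near the origin, in norms with the weight $e^{2\gamma|x|}$. Those of $w$ and $\bar w$ vanish at the origin, and $2\beta\ge\beta+\alpha$.
\item The cubic term is a bounded product $E\times H^{m+1}\times H^{m+1}\to X$. Its order is $\beta+2(\beta-\frac12)\ge\beta+\alpha$.
\end{itemize}
By \eqref{G} and \eqref{exps}, the source in \eqref{w} equals $\mu^nG_0+O(B_{\beta+\eta}(X))$. Rule (c) now shows that
\[
w\longmapsto S(\partial_t)\big[e^{-i\Theta}(G(\xi)-\partial_t\Psi_\xi)+\mathcal N\big]
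\]
is a contraction on a ball of $\mathcal X_\beta$ for small $\rho$. Its fixed point solves \eqref{w} with some $a\in B_\beta(\R^2)$. It is Lipschitz in $\xi$, and it has the two expansions
\begin{equation}\label{wexp}
w=S(\partial_t)(\mu^nG_0)+O(\mathcal X_{\beta+\eta}),\qquad
w=S(\partial_t)(G_1-\Phi\,\partial_t)\xi+O(B_{2\alpha}(E)).
\end{equation}

\paragraph{Balance of mass and momentum.}
Since $\cC$ is quadratic,
\begin{equation}\label{Cexp}
\cC(U)=\cC(\Psi_\xi)+\cC'(\Psi_\xi)(e^{i\Theta}w)+(1,k)\int|w|^2+\Big(0,\ \im\int\bar w\,Dw+\int\Theta_x|w|^2\Big).
\end{equation}
By \eqref{J} and the second expansion in \eqref{wexp}, the first two terms add up to $\cC(\Psi)+J(\partial_t)\xi+O(B_{2\alpha})$. The last term is $O(B_{2\beta})+O(B_{2\beta-1+\alpha})$.

By \eqref{tail} and the first expansion, $\hat w(p)$ equals $R\,\widehat{\mu^n}(p)\mathbf 1_{x>0}e^{(ik-p/g)x}$ up to $O(B_{\beta-1/2+\eta/2}(L^2))$. Since $\int_0^\infty e^{-(p_1+p_2)x/g}dx=g/(p_1+p_2)$, we obtain
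\begin{equation}\label{mass}
\int|w|^2=g|R|^2\partial_t^{-1}\mu^{2n}+O(B_{2\beta-1+\eta/2}).
\end{equation}
In view of \eqref{exps}, the condition $\cC(U)=\cC(\Psi)$ becomes
\begin{equation}\label{red}
J(\partial_t)\xi+g|R|^2(1,k)\,\partial_t^{-1}\mu^{2n}=O(B_{\alpha+d+\eta/2}).
\end{equation}

The matrix $p^dJ(p)^{-1}$ is analytic at $0$, where it is a nonzero multiple of $\adj J(0)$. For $2\times2$ matrices, $\det[(\adj J)v_1,v_2]=\det[v_1,Jv_2]$. Since $2\mu(\xi)=\det[\xi,(3\Lambda,2)]$, identity \eqref{scal} gives
\begin{equation}\label{pos}
2\mu\big(\adj J(0)\,(1,k)\big)=3P-2kM>0 .
\end{equation}
The sign follows from $|P|\le M/\sqrt3$ and $k<-2/\sqrt3$. Thus \eqref{red} can be written as
\begin{equation}\label{red2}
\xi+C_0\,\xi_*\,\partial_t^{-d-1}\mu(\xi)^{2n}=O(B_{\alpha+\eta/2}),
\end{equation}
with constants $C_0\ne0$ and $\xi_*\in\R^2$, where $\mu(\xi_*)=1$.

\paragraph{Solution of the reduced equation.}
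Let $\Pi(s)=s(s+1)\cdots(s+d)$, and let $A\ne0$ be the real root of $A^{2n-1}=-\Pi(\alpha)/C_0$. Then $\xi^0=A|t|^{-\alpha}\xi_*$ annihilates the left side of \eqref{red2}. Choose $0<\delta\le\eta/4$ so that $\sigma=\alpha+\delta$ is not the real part of any root of $\Pi(s)=2n\Pi(\alpha)$. Put $\xi=\xi^0+y$, with $y$ in the unit ball of $B_\sigma(\R^2)$. Equation \eqref{red2} becomes
\begin{equation}\label{y}
y-2n\Pi(\alpha)\,\xi_*H\mu(y)=\mathcal R(y),\qquad Hf=\partial_t^{-d-1}\big(|t|^{-d-1}f\big).
\end{equation}
Here $\mathcal R$ is bounded and Lipschitz with values in $B_{\sigma+\delta}$.

The operator on the left has a right inverse on $B_\sigma$ that is bounded independently of $\rho$. To construct it, let $\mathcal D\hat f=(p\hat f)'$. If $\re s\ne\sigma$, then $\mathcal D-s$ has the right inverse
\[
\hat f\longmapsto p^{s-1}\int_{p_0}^pq^{-s}\hat f(q)\,dq,
\]
where $p_0=0$ if $\re s<\sigma$ and $p_0=\rho$ otherwise. Its norm is at most $|\sigma-\re s|^{-1}$. Given $f\in B_\sigma(\R^2)$, we can therefore factor the polynomial and take a real part to solve
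\[
\big(\Pi(\mathcal D)-2n\Pi(\alpha)\big)z=\mu(f),\qquad \mathcal D^lz\in B_\sigma\quad(0\le l\le d+1).
\]
Now $\Pi(\mathcal D)\hat z=(p^{d+1}\hat z)^{(d+1)}$, while $H$ integrates $d+1$ times from $0$ and divides by $p^{d+1}$. Hence $H\Pi(\mathcal D)z=z$. The vector $y=f+2n\Pi(\alpha)\xi_*z$ has $\mu(y)=\Pi(\mathcal D)z$, so it solves the linear equation with right side $f$.

By (c), the composition of this right inverse with $\mathcal R$ has norm and Lipschitz constant $O(\rho^\delta)$. For small $\rho$ it has a fixed point, which solves \eqref{y}. We fix such a $\rho$.

\paragraph{Return to real time.}
Define $\xi(t)$, $\zeta(t)$, $w(t)$ and $a(t)$ by \eqref{lap}, and put $U(t)=\Psi_{\xi(t)}+e^{i\Theta(t)}w(t)$. Then $\xi\to0$ and $U\to\Psi$ in $H^m$ as $t\to-\infty$. The function $\Theta_t$ is bounded by \eqref{eik}, so $U$ is $C^1$ with values in $H^m$.

The transform \eqref{lap} commutes with $\partial_t$. It commutes with products and analytic maps up to the discarded part $p>\rho$ of the convolutions. The $L^1(0,\rho)$ norms of $\hat\xi$, $\hat\zeta$ and $\hat w$ tend to zero with $\rho$. We may thus assume that all the power series converge in $L^1(0,\infty)$. Each discarded part then has the form $\int_\rho^\infty e^{pt}r(p)\,dp$ with $r\in L^1$. It is $O(e^{\rho t})$, and so is its time derivative.

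The discarded part of $e$ lies in $C_b^{m+1}$ and multiplies $w\in H^m$. The other discarded parts in \eqref{w} lie in $X\subset H^m$. Therefore
\[
U_t=F(U;\xi)+a\cdot h+O(e^{\rho t})\ \text{ in }H^m,\qquad \frac{d}{dt}\cC(U)=O(e^{\rho t}).
\]
Applying $\cC'(U)$ to the first relation gives $\cC'(U)(a\cdot h)=O(e^{\rho t})$. The left side equals $(I+o(1))a$, so $a=O(e^{\rho t})$. Since $\rho>0=\sigma_0$, Lemma \ref{corr} provides an exact solution $u$.

Finally, \eqref{mass} and \eqref{E} give
\[
\int|w(t)|^2\sim\frac{g|R|^2A^{2n}}{2\beta-1}\,|t|^{1-2\beta},\qquad
\int_{x<|t|^{1/2}}|w(t)|^2=O(|t|^{1/2-2\beta}).
\]
Almost all the radiated mass thus lies in $x>|t|^{1/2}$. There both $\Psi_\xi$ and the nearest element of $\mathcal O$ are smaller than any power of $1/|t|$. This bounds the distance from $\mathcal O$ from below. The matching upper bound follows from $w\in\mathcal X_\beta$ and $\alpha>\beta-\frac12$. Hence
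\[
\dist_{H^m}(u(t),\mathcal O)\asymp|t|^{1/2-\beta}=|t|^{-(\alpha+d)/2}.
\]
In particular $u$ is not a solitary wave in $\mathcal O$. For $d=0$ the exponent is $-1/(4n-2)$. This completes the proof of Theorem \ref{t2}. \qed

\section{Discussion}

We have shown that the solitary waves of the TNLS equation form at most countably many families, and that none of them is both linearly and orbitally stable. This proves the unstable half of the semi-stability observed in \cite{YA}, and extends it to every linearly stable family, whatever its number of humps. Orbital instability also holds, with no hypothesis on the linearization, whenever the shooting mismatch has a simple zero.

When $n=1$ and $\Delta\ne0$, the leading part of \eqref{red2} is
\[
\frac{d\mu}{dt}=-\frac{g|R|^2(3P-2kM)}{2\Delta}\,\mu^2 .
\]
This is an amplitude equation of the type derived for isolated embedded solitons in \cite{PY02,TYP}. Inequality \eqref{pos} explains why the continuous family does not protect the wave. Radiation removes momentum and mass in the ratio $k$, while motion along the family changes them in the ratio $3P/(2M)$. These ratios are never equal, so a radiating wave must move across the family.

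Three matters are not settled here. First, the theorems apply to every solitary wave but do not establish that one exists; for this we rely on the evidence in \cite{KLST,CA,YA}. Second, if a wave has $\Delta=0$, $n\ge2$ and $\sigma_0=0$ at once, we prove that it is linearly unstable, but not that it is orbitally unstable. We do not know whether such a wave exists. Third, the persistence seen in \cite{YA} for perturbations of the other sign is not proved.

\begin{thebibliography}{99}
\bibitem{AK} T.R. Akylas and T.-J. Kung, J. Fluid Mech. 214 (1990), 489.
\bibitem{CA} D.C. Calvo and T.R. Akylas, Physica D 101 (1997), 270.
\bibitem{CH} A.R. Champneys and J. H\"arterich, Dyn. Stab. Syst. 15 (2000), 231.
\bibitem{CL} E.A. Coddington and N. Levinson, \emph{Theory of Ordinary Differential Equations}, McGraw-Hill, 1955.
\bibitem{CP} A. Comech and D. Pelinovsky, Comm. Pure Appl. Math. 56 (2003), 1565.
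\bibitem{Co} O. Costin, \emph{Asymptotics and Borel Summability}, CRC Press, 2009.
\bibitem{CM} S. Cuccagna and M. Maeda, J. Nonlinear Sci. 26 (2016), 1851.
\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.
\bibitem{KPV} C.E. Kenig, G. Ponce and L. Vega, Indiana Univ. Math. J. 40 (1991), 33.
\bibitem{KLST} M. Klauder, E.W. Laedke, K.H. Spatschek and S.K. Turitsyn, Phys. Rev. E 47 (1993), R3844.
\bibitem{KP} V.V. Kozlov and V.P. Palamodov, Soviet Math. Dokl. 25 (1982), 335.
\bibitem{MHO} A. Mielke, P. Holmes and O. O'Reilly, J. Dynam. Differential Equations 4 (1992), 95.
\bibitem{Og} H. Oguz, arXiv:2610.09814 (2026).
\bibitem{PY02} D.E. Pelinovsky and J. Yang, Proc. R. Soc. Lond. A 458 (2002), 1469.
\bibitem{PY05} D.E. Pelinovsky and J. Yang, Chaos 15 (2005), 037115.
\bibitem{SS} J. Shatah and W. Strauss, Contemp. Math. 255 (2000), 189.
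\bibitem{TYP} Y. Tan, J. Yang and D.E. Pelinovsky, Wave Motion 36 (2002), 241.
\bibitem{WCL} P.K.A. Wai, H.H. Chen and Y.C. Lee, Phys. Rev. A 41 (1990), 426.
\bibitem{Y01} J. Yang, Stud. Appl. Math. 106 (2001), 337.
\bibitem{Y03} J. Yang, Phys. Rev. Lett. 91 (2003), 143903.
\bibitem{YA} J. Yang and T.R. Akylas, Stud. Appl. Math. 111 (2003), 359; arXiv:nlin/0303058.
\bibitem{YMK} J. Yang, B.A. Malomed and D.J. Kaup, Phys. Rev. Lett. 83 (1999), 1958.
\end{thebibliography}
\end{document}
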